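\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\begin{document}

\title{Kerr Bound on the Quadrupole Moment of Rotating Isotropic and Anisotropic Dark Energy Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical models of slowly rotating dark energy stars have a Kerr factor $\bar q=QM/J^2$ that falls towards the black hole value $\bar q=1$ as the star becomes more compact. We determine analytically whether this value can be reached. For isotropic stars we prove that $\bar q>1+1/1296$ for every equation of state with a non-negative density that does not decrease with pressure, up to the Buchdahl limit. This establishes, at leading order in the rotation, the quadrupole conjecture of Bardeen and Wagoner and of Filter and Kleinw\"achter, and it excludes these stars as sources of the Kerr metric. For Bowers-Liang stars we derive quadrupole equations that satisfy the junction conditions at a surface of non-zero density. We prove that $\bar q>1$ for every causal modified Chaplygin equation of state and $|\lambda_{BL}|\le2\pi/3$, under an explicit bound on the compactness of the static star. Some restriction on the anisotropy is necessary: in the low mass limit $\bar qM/R\to25\pi/(8\pi-5\lambda_{BL})$.
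\end{abstract}

\maketitle

\section{Introduction}

The matter inside compact stars is not known, and many compositions have been proposed for it. One proposal is the dark energy star, put forward by Chapline as an alternative to black holes~\cite{Chapline}. Models built from a modified Chaplygin fluid have been studied for their slow rotation~\cite{PRL}, their pulsations and tidal response~\cite{Pretel}, and their universal relations~\cite{DasPretel}. To be told apart from a black hole of the same mass $M$ and angular momentum $J$, such a star must differ in a higher multipole. The first of these is the quadrupole moment $Q$, for which the Kerr metric has $\bar q\equiv QM/J^2=1$.

Dense matter may also be anisotropic, and the Bowers-Liang model~\cite{BL} is a common description. The Hartle-Thorne formalism~\cite{Hartle,HT} was extended to anisotropic stars in Refs.~\cite{YY,PS,BP,Becerra}. Strong anisotropy can make a rotating star prolate, so that $\bar q<0$~\cite{GKK,YY,BP}. Jyothilakshmi, Naik and Sreekanth~\cite{JNS} computed $\bar q$ for Chaplygin stars with three parameter sets and $-2\le\lambda_{BL}\le2$. At maximum mass they found $1.47\le\bar q\le2.01$, with the smallest values at the largest $\lambda_{BL}$. Their calculation leaves open whether other parameters could bring $\bar q$ to unity.

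The question is an old one even for isotropic matter. Bardeen and Wagoner~\cite{BW} found that rigidly rotating dust disks have $\bar q>1$ short of the black hole limit. Filter and Kleinw\"achter~\cite{FK} conjectured that no multipole of a rigidly rotating perfect fluid body is smaller in magnitude than its Kerr value. For slow rotation the evidence consists of numerical surveys~\cite{BF,Urbanec} and weak field expansions for particular equations of state~\cite{MMR,BF}. The margin can be small: $\bar q-1\to0.0212$ for a homogeneous star at the Buchdahl limit~\cite{BF}. Kyutoku~\cite{Kyutoku} recently reduced the computation of $\bar q$ to a Riccati equation and one linear equation. We know of no proof that $\bar q>1$ for a general equation of state.

In this paper we give such a proof and extend it to anisotropic dark energy stars. The main step is to subtract from the interior solution a local expression that becomes the Kerr solution in vacuum. After a reduction of Kyutoku's type, the remainder has a source whose sign can be controlled.

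Section~\ref{sec:eos} describes the equation of state (EoS), and Sec.~\ref{sec:rot} sets up the rotating star. The results are stated and proved in Sec.~\ref{sec:res} and summarised in Sec.~\ref{sec:sum}.

\textit{Notations and conventions}: We use $G=c=1$, signature $(-,+,+,+)$, $D=r\,d/dr$ and $\lambda=\lambda_{BL}$. An oblate body has $Q>0$. Rotation is rigid, and $\bar q$ is evaluated at leading order in the angular velocity $\Omega$.

\section{Chaplygin model of dark energy}
\label{sec:eos}

The radial pressure $p$ and the energy density $\rho$ of the modified Chaplygin fluid are related by
\begin{equation}
p=A^2\rho-\frac{B^2}{\rho},\qquad A,B>0 .
\label{eos}
\end{equation}
The surface density is $\rho_s=B/A$. Since $dp/d\rho=2A^2$ there, causality requires $A^2\le1/2$. Our bounds use only two properties of Eq.~(\ref{eos}):
\begin{itemize}
\item[(E1)] $\rho(p)$ is non-negative, non-decreasing, piecewise smooth, and smooth at the central pressure;
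\item[(E2)] $p\le\rho/2$.
\end{itemize}
The isotropic result needs only (E1), so it also covers neutron stars, quark stars and stars with phase transitions. The static star is always taken to have a regular centre and a finite radius $R$, with $p>0$ for $r<R$.

\section{Slowly rotating anisotropic stars}
\label{sec:rot}

\subsection{Static star and frame dragging}

The stress-energy tensor is
\begin{equation}
T_{\mu\nu}=(\rho+q)u_\mu u_\nu+qg_{\mu\nu}+\sigma k_\mu k_\nu ,
\end{equation}
where $q$ is the tangential pressure, $\sigma=p-q$, and $k^\mu$ is a unit vector orthogonal to $u^\mu$. The static star has $g_{tt}=-e^{2\nu}$, $g_{rr}=E=(1-2m/r)^{-1}$ and the Bowers-Liang anisotropy
\begin{equation}
\sigma=-\tfrac13\lambda r^2E(\rho+3p)(\rho+p).
\end{equation}
We introduce the dimensionless quantities
\begin{gather}
x=D\nu,\qquad w=4\pi r^2E(\rho+p),\qquad \Pi=8\pi r^2Ep,\nonumber\\
\alpha=\frac wx,\qquad\beta=\frac\Pi x,\qquad\Sigma=\alpha+\beta,\qquad
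\varepsilon=\frac{q-p}{(\rho+p)x}=\frac{\lambda\Sigma}{12\pi},\qquad w_t=w(1+\varepsilon x).
\end{gather}
The static field equations become
\begin{gather}
E=1+2x-\Pi,\qquad DE=2E(w-x),\qquad Dp=-(1-2\varepsilon)(\rho+p)x,\nonumber\\
Dx=w(1+x+2\varepsilon x)+\Pi-x(1+2x).
\label{static}
\end{gather}

Note that $\Sigma=3(\rho+3p)/(\bar\rho+3p)$, with $\bar\rho=3m/4\pi r^3$. As long as $\varepsilon<1/2$, neither $p$ nor $\rho$ increases outwards, so $\Sigma\le3$ and $|\varepsilon|\le|\lambda|/4\pi$. For $\lambda<2\pi$, therefore, $\varepsilon$ never reaches $1/2$, and
\begin{equation}
\Sigma\le3,\qquad 0<w\le3x-\Pi=x+E-1,\qquad1\le E\le1+2x
\label{range}
\end{equation}
inside the star. If (E2) holds, we also have
\begin{equation}
\beta\le\tfrac23\alpha,\qquad\beta\le\tfrac25\Sigma,\qquad E=1+x(2-\beta)\ge1+\tfrac45x .
\label{range2}
\end{equation}

Let $\bar\omega=\Omega-\omega$ be the angular velocity relative to the local inertial frames, and let $j=e^{-\nu}E^{-1/2}$. Set
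\begin{equation}
U=rj\bar\omega,\qquad V=rjD\bar\omega,\qquad\eta=V/U,\qquad\chi=\eta/x .
\end{equation}
The frame dragging equation~\cite{Hartle,BP} is equivalent to
\begin{equation}
DU=(1-w)U+V,\qquad DV=-2V+4w_tU .
\label{drag}
\end{equation}
Outside the star $V=6J/r^2$.

\subsection{Quadrupole deformation}

The monopole perturbations decouple and do not affect $\bar q$ at leading order. Omitting them, the metric is
\begin{equation}
ds^2=-e^{2\nu}(1+2h_2P_2)dt^2+E(1+2n_2P_2)dr^2+r^2(1+2\kappa P_2)\left[d\theta^2+\sin^2\theta\,(d\phi-\omega dt)^2\right],
\end{equation}
with $\kappa=v_2-h_2$. A surface of constant $p$ and $\rho$ is displaced from $r$ to $r(1+\zeta P_2)$.

The Bowers-Liang law refers to spherical symmetry, so the deformed star needs a further prescription. Here $q\ne0$ at the surface when $\lambda\neq0$, and the traction $T^{\mu}{}_{\nu}n^\nu$ on it vanishes only if $k^\mu$ is along its normal $n^\mu$. We impose the same alignment throughout:
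\begin{itemize}
\item[(C)] $k^\mu$ is normal to the surfaces of constant pressure.
\end{itemize}
The variation $q_2P_2$ of the tangential pressure along such a surface is then fixed by force balance, as it is in Ref.~\cite{YY} for a radial $k^\mu$. For $\lambda=0$, condition (C) is empty.

Under (C), $\delta p=-\zeta P_2Dp$ and $T^r{}_\theta=-\sigma r\zeta\,\partial_\theta P_2$. The $(\theta\theta-\phi\phi)$, $(r\theta)$ and $(rr)$ Einstein equations, given for a general $k^\mu$ in Eqs.~(47), (45) and (48) of Ref.~\cite{BP}, are
\begin{subequations}\label{ein}
\begin{align}
n_2&=-h_2+\tfrac16V^2+\tfrac23w_tU^2,\\
Dv_2&=(1-x)h_2+(1+x)n_2-2\varepsilon xw\zeta,\\
Dv_2+xD\kappa&=(1+2x)n_2+E(3h_2+2\kappa)+\tfrac1{12}EV^2+(1-2\varepsilon)xw\zeta .
\end{align}
\end{subequations}
The fluid acceleration is $-\partial_\mu\ln u^t$. On a displaced surface the $P_2$ part of $-\ln u^t$ is $\Psi=h_2+x\zeta+EU^2/3$. The angular and radial components of $\nabla_\mu T^\mu{}_\nu=0$, evaluated on that surface, give
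\begin{subequations}\label{cons}
\begin{align}
q_2&=-(\rho+q)\Psi+\sigma\left[n_2+(1+w-x)\zeta+D\zeta\right],\\
2q_2&=(\rho+q)D\Psi+\sigma\left\{D\left[h_2+2\kappa+(x+2)\zeta\right]+6E\zeta\right\}.
\end{align}
\end{subequations}
The remaining Einstein equations follow from the Bianchi identities. Eliminating $n_2$ and $q_2$, and writing $\psi=-(h_2+x\zeta)$, we obtain
\begin{subequations}\label{sys0}
\begin{align}
Dv_2&=-2xh_2-2\varepsilon xw\zeta+(1+x)\left(\tfrac16V^2+\tfrac23w_tU^2\right),\\
D\kappa&=\frac{(E-1)h_2+2Ev_2+\frac1{12}EV^2}{x}+w\zeta+\tfrac16V^2+\tfrac23w_tU^2,\\
D\psi&=[\varepsilon(6E-2)-2]\psi-4\varepsilon E\kappa-\tfrac16\varepsilon EV^2+\tfrac23(1+\varepsilon x)(2-x+\eta)EU^2 .
\end{align}
\end{subequations}
For $\lambda=0$ the regular solution of the last equation is $\psi=EU^2/3$, and the first two become Hartle's equations. For $\lambda\ne0$ the system differs from that of Refs.~\cite{PS,JNS}, which has $T^r{}_\theta=0$; corrections to Ref.~\cite{PS} are also discussed in Ref.~\cite{BP}.

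The functions $h_2$, $v_2$ and $\zeta$ are continuous at $R$. The quadrupole part of the extrinsic curvature of the surface involves the discontinuous quantities only through $Dh_2+\zeta Dx-x(n_2+w\zeta)$ and $D\kappa-n_2-w\zeta$. By Eqs.~(\ref{static}), (\ref{ein}) and (\ref{sys0}), all terms containing $w$ cancel in both. Hence no surface layer arises, even though $\rho_s\neq0$.

The exterior solution is~\cite{HT}
\begin{equation}
h_2=\frac{J^2}{r^4}\left(1+\frac rM\right)+\left(Q-\frac{J^2}M\right)h_e,\qquad
v_2=-\frac{J^2}{r^4}+\left(Q-\frac{J^2}M\right)v_e .
\label{ext}
\end{equation}
Here $(h_e,v_e)$ is the decaying homogeneous solution, with $h_e\sim r^{-3}$ and $v_e\sim M/2r^4$. Both functions are positive for $r>2M$. Indeed $Dv_e=-2xh_e$, and $Dh_e=-2Ev_e/x$ at a zero of $h_e$, so neither can reach zero as we integrate inwards.

\subsection{Subtraction of the Kerr part}

In vacuum $r/M=2+1/x$ and $J^2/r^4=V^2/36$. This suggests the variables
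\begin{equation}
H=36h_2-\left(3+\frac1x\right)V^2,\qquad L=-36v_2-V^2,\qquad K=H+L,\qquad F=36\psi .
\end{equation}
Outside the star $(H,-L)=36(Q-J^2/M)(h_e,v_e)$. Inside, Eqs.~(\ref{static}), (\ref{drag}) and (\ref{sys0}) give
\begin{subequations}\label{sys}
\begin{align}
DL&=2xH-2\varepsilon w(H+F)-U^2s_1,\\
DK&=\frac{2EL-(E-1)H}{x}+\alpha(H+F)+U^2s_2,\\
DF&=[\varepsilon(6E-2)-2]F+4\varepsilon EK+U^2s_3,
\end{align}
\end{subequations}
where, with $\Gamma=2-x+\eta$,
\begin{subequations}\label{src}
\begin{align}
s_1&=w_t[24(1+x)+8\eta]+2\varepsilon xw(3x+1)\chi^2,\\
s_2&=[(4x+2)(w+\Pi)+2\varepsilon xw]\chi^2-w_t[24+8(4x+1)\chi],\\
s_3&=E\left[24(1+\varepsilon x)\Gamma+\varepsilon x(10x+4)\chi^2\right].
\end{align}
\end{subequations}
Every term of $s_1$ and $s_2$ now carries a factor of the matter variables.

At the centre $\varepsilon=\varepsilon_c=\lambda/4\pi$, and the homogeneous system for $(L/x,K,F)$ has the exponents $2$, $-3$ and $-2+4\varepsilon_c$. For $\lambda<2\pi$ there is thus one regular homogeneous solution $(L_0,K_0,F_0)$, which we take with $K_0>0$ near $r=0$. Define
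\begin{equation}
y=\frac{L_0}{xK_0},\qquad\tau=\frac{F_0}{K_0},\qquad z=\frac{L_0}{H_0}=\frac{xy}{1-xy},\qquad g=3E-1-w .
\end{equation}
These ratios obey
\begin{subequations}\label{ric}
\begin{align}
Dy&=2-2\varepsilon\alpha(1+\tau)+y(3-2\Sigma-w-\alpha\tau)-gy^2,\\
D\tau&=4\varepsilon E+\tau\left[\varepsilon(6E-2)-\Sigma-\alpha\tau-gy\right].
\end{align}
\end{subequations}
The combinations $Y=xyK-L$ and $X=F-\tau K$ are the same for all regular solutions of Eqs.~(\ref{sys}). They satisfy
\begin{subequations}\label{XY}
\begin{align}
DY&=-[2(x-\varepsilon w)+gy]Y+w(y+2\varepsilon)X+U^2(s_1+xys_2),\\
DX&=[\varepsilon(6E-2)-2-\alpha\tau]X+\frac{\tau g}{x}Y+U^2(s_3-\tau s_2).
\end{align}
\end{subequations}
Substituting the leading powers of $r$ gives the central behaviour
\begin{equation}
\chi\to\tfrac45\alpha,\qquad\tau\to\frac{\varepsilon_c}{1-\varepsilon_c},\qquad y\to\frac{1-\alpha\tau}2,\qquad
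\frac X{U^2}\to\frac{12}{1-\varepsilon_c},\qquad\frac Y{xU^2}\to\frac{6\alpha}{1-\varepsilon_c}.
\label{centre}
\end{equation}
Matching at $r=R$ gives
\begin{equation}
(1+z)Y=zH-L=36\left(Q-\frac{J^2}M\right)(v_e+zh_e).
\label{match}
\end{equation}
If $z(R)\ge0$, the last factor is positive. The matching problem then has a unique solution, and $\bar q-1$ has the sign of $Y(R)$.

\section{Results and discussions}
\label{sec:res}

\textbf{Theorem 1.} \textit{Let the star be isotropic and obey (E1), and let $\mathcal M=\max_{r\le R}xE^2$. Then}
\begin{equation}
\bar q>1+\frac1{4\mathcal M}>1+\frac1{1296}.
\label{thm1}
\end{equation}

\textbf{Theorem 2.} \textit{Let the star obey (E1), (E2) and (C). Suppose that either}
\begin{itemize}
\item[(a)] $0<\lambda\le2\pi/3$ \textit{and} $x\le7/5$ \textit{throughout the static star, or}
\item[(b)] $-2\pi/3\le\lambda<0$ \textit{and} $x\le1$ \textit{throughout the static star.}
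\end{itemize}
\textit{Then the regular, asymptotically flat quadrupole deformation exists and is unique, and $\bar q>1$.}

\medskip
The proofs use a barrier argument. Inequalities that hold near the centre persist to the surface if, wherever one of them is saturated, the derivative points strictly into the allowed region. In all cases below $|\varepsilon|\le1/6$ and $w_t>0$.

\subsection{Common estimates}

\textit{Frame dragging.} Equation~(\ref{drag}) gives $U,V>0$ and $D\eta=4w_t+w\eta-\eta(3+\eta)$. At $\eta=12x/5$, using $w\le3x$,
\begin{equation}
D\left(\eta-\tfrac{12}5x\right)=\tfrac45w(2-\varepsilon x)-\tfrac{24}5x-\tfrac{12}5\Pi-\tfrac{24}{25}x^2\le-\tfrac{12}{25}x^2(2+5\varepsilon)<0 .
\end{equation}
Since $\alpha<3$ at the centre, it follows that
\begin{equation}
0<\chi\le12/5 .
\label{chi}
\end{equation}

\textit{Homogeneous solution.} Let $z_*=2x(1+x)/E$. Near the centre $z<z_*$. Where $z=z_*$, Eqs.~(\ref{static}) and (\ref{sys}) give
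\begin{align}
D\left[2x(1+x)H_0-EL_0\right]={}&4(1+2x)\Pi H_0+2w\left[1+x+2\varepsilon x(1+2x)\right]H_0\nonumber\\
&+2w\left[(1+x)(1+2\varepsilon x)+\varepsilon E\right](H_0+F_0).
\label{zbar}
\end{align}
The bound $z<z_*$ persists whenever the right side is positive. It then keeps $y<2/E$, so $K_0$ cannot vanish while $y\geq0$ and $\tau$ is bounded.

\textit{Source.} From Eqs.~(\ref{src}),
\begin{equation}
(1+z)(s_1+xys_2)=s_1+z(s_1+s_2)=w\left[N_0(z)+\varepsilon xS(z)\right],
\label{split}
\end{equation}
where
\begin{align}
N_n(z)&=24(1+x)+8\eta+\frac zx(T+nE),\\
T&=24x^2-8(3x+1)\eta+(4x+2)\left(1+\frac\Pi w\right)\frac{\eta^2}x,\\
S(z)&=24(1+x)+8\eta+2(3x+1)\chi^2+z\left[6x(\chi-2)^2+4\chi^2-8\chi\right].
\end{align}
These expressions are affine in $z$, so it is enough to estimate them at $z=0$ and $z=z_*$. At the upper end,
\begin{equation}
N_n(z_*)=8\eta+\frac{2(1+x)}E\left[T+(12+n)E\right].
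\label{Nstar}
\end{equation}

Put $W=x+E-1$. Equation~(\ref{range}) gives $1+\Pi/w\ge3x/W$, so the last term of $T$ is at least $6(2x+1)\eta^2/W$. Now use $\eta^2/W\ge2t\eta-t^2W$ with $t=(4x+1)/(4x+2)$, together with $W\le3x$. The result is
\begin{equation}
T+(12+n)E\ge\left\{12x(1+x)+(12+n-12x)E\right\}-2\eta-\frac{9x}{4x+2}.
\end{equation}
The expression in braces is affine in $E$. It equals $12+n+12x^2$ at $E=1$, and $12+n+x(24+2n-12x)$ at $E=1+2x$. Taking $n=12$, $0$ and $-3$, we find
\begin{subequations}
\begin{align}
T+24E&\ge22-2\eta&&(x\le4),\label{Ta}\\
T+12E&\ge10-2\eta&&(x\le7/5),\label{Tb}\\
T+9E-4x^2&\ge\tfrac{15}2-2\eta&&(x\le1).\label{Tc}
\end{align}
\end{subequations}
All three right sides are positive by Eq.~(\ref{chi}).

\subsection{Isotropic stars: proof of Theorem 1}

We first recall Buchdahl's bound~\cite{Buchdahl} in the present variables. In $D(x-1-\sqrt E)$ the coefficient of $w$ is $1+x-\sqrt E\ge0$. Replacing $w$ by $x+E-1$ gives
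\begin{equation}
D(x-1-\sqrt E)\le-(x-1-\sqrt E)(x-E+\sqrt E).
\end{equation}
Hence $x<1+\sqrt E$ up to and including the surface. With $E\le1+2x$ this yields $E<9$, $x<4$ and $\mathcal M<324$.

For $\lambda=0$ we have $F_0=0$ and $F=12EU^2$. Since $Dy=2$ at $y=0$ and the right side of Eq.~(\ref{zbar}) is positive, $0\le z\le z_*$ throughout. Equations~(\ref{sys}) and (\ref{split}) show that $\mathcal Y=zH-L$ satisfies
\begin{equation}
D\mathcal Y+\frac{2Ez}x\mathcal Y=wU^2N_{12}(z).
\label{iso}
\end{equation}
We have $N_{12}(0)\ge24+8\eta$. Because $2(1+x)/E>1$, Eqs.~(\ref{Nstar}) and (\ref{Ta}) give $N_{12}(z_*)\ge22+6\eta$. Therefore
\begin{equation}
N_{12}(z)\ge22+6\eta\qquad(0\le z\le z_*).
\label{key}
\end{equation}
This already gives $\mathcal Y(R)>0$, and so $\bar q>1$.

To obtain the gap, compare $\mathcal Y$ with $\Phi=5E^2V^2/(8\mathcal M)$. By Eqs.~(\ref{static}), (\ref{drag}) and (\ref{chi}),
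\begin{equation}
D\Phi+4(1+x)\Phi=\frac{5E^2\eta}{2\mathcal M}\,wU^2(\eta+2)\le wU^2(12+6\eta).
\end{equation}
Since $2Ez/x\le4(1+x)$, we get
\begin{equation}
D(\mathcal Y-\Phi)+\frac{2Ez}{x}(\mathcal Y-\Phi)\ge10wU^2 .
\end{equation}
Near the centre $\mathcal Y$ is positive and of order $r^4$, while $\Phi=O(r^6)$. Thus $\mathcal Y(R)>\Phi(R)$.

In vacuum the right side of Eq.~(\ref{zbar}) vanishes, so $z_*$ is the ratio $L_0/H_0$ of an exact homogeneous solution. Equation~(\ref{iso}) then gives $D\ln(v_e+z_*h_e)=-4(1+x)$. With the normalisation at infinity,
\begin{equation}
v_e+z_*h_e=\frac{5ME^2}{2r^4}.
\end{equation}
Equation~(\ref{match}) and $z\le z_*$ now give $\mathcal Y(R)\le\frac52(\bar q-1)E^2V^2$ at $r=R$. Comparison with $\Phi(R)$ proves Eq.~(\ref{thm1}). $\square$

\subsection{Positive anisotropy: proof of Theorem 2(a)}

Here $0<\varepsilon\le\Sigma/18$ and $x\le7/5$. We claim that
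\begin{equation}
y>0,\qquad0<\tau<1+\tfrac12y,\qquad z<z_*
\label{conea}
\end{equation}
for $r<R$. These inequalities hold near the centre by Eq.~(\ref{centre}). Three of the four boundaries are immediate.
\begin{itemize}
\item At $\tau=0$, $D\tau=4\varepsilon E>0$.
\item At $y=0$ we have $\tau\le1$, so $Dy\ge2-4\varepsilon\alpha>0$, because $\alpha<3$.
\item At $z=z_*$, every term in Eq.~(\ref{zbar}) is positive.
\end{itemize}
At $\tau=1+y/2$, Eqs.~(\ref{ric}) give
\begin{equation}
D\left(1+\tfrac12y-\tau\right)=\left[1+\Sigma+\alpha-2\varepsilon\alpha-\varepsilon(10E-2)\right]
+y\left[g+\tfrac12(3-\Sigma-w+\alpha-\varepsilon\alpha)-\varepsilon(3E-1)\right].
\end{equation}
By Eqs.~(\ref{range}) and (\ref{range2}), the second bracket is at least
\begin{equation}
\tfrac56(3E-1)-\tfrac32w\ge E+\tfrac23-\tfrac32x\ge\tfrac53-\tfrac7{10}x>0 .
\end{equation}
In the first bracket use $\varepsilon\le\Sigma/18$ and $10E-2\le36-14\beta$. It is then at least $1-\Sigma^2/9+\beta(8\Sigma/9-1)$. This is positive for $9/8<\Sigma\le3$ because $\beta>0$, and for $\Sigma\le9/8$ because $\beta\le9/20$. The claim follows.

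By Eq.~(\ref{conea}) and $g\ge2E-x>0$, the off-diagonal coefficients in Eqs.~(\ref{XY}) are positive. It remains to check the sources.

Clearly $s_3>0$. Equations~(\ref{range2}) and (\ref{chi}) give
\begin{equation}
(4x+2)(w+\Pi)\chi^2\le(16x+8)\chi w .
\label{s2}
\end{equation}
Together with $2\chi^2<24$, this shows that $s_2<0$. Hence $s_3-\tau s_2>0$.

Next, $N_0(z)>0$ on $[0,z_*]$ by Eqs.~(\ref{Nstar}) and (\ref{Tb}). Also $S(z)\ge24(1+x)-4z>0$, since $z\le2x(1+x)$. By Eq.~(\ref{split}), the source of $Y$ is positive.

Both $X$ and $Y$ are positive near the centre, and neither can be the first to vanish. The equation for $Y$ then gives $Y(R)>0$, and Eq.~(\ref{match}) completes the proof. $\square$

\subsection{Negative anisotropy: proof of Theorem 2(b)}

Now $x\le1$ and $\varepsilon=-b\Sigma/6$, where $b=|\lambda|/2\pi\le1/3$. We shall use
\begin{equation}
2|\varepsilon|\le b,\qquad\tfrac56w\le w_t\le w\le E\le3,\qquad g\ge2E-x\ge2,\qquad\Gamma>1 .
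\end{equation}
Equation~(\ref{s2}) and $w_t\ge5w/6$ again give $s_2<0$. Since $\tau$ is now negative, two-sided bounds are needed.

\textit{Homogeneous solution.} We claim that
\begin{equation}
-\tfrac13<\tau<0,\qquad y>b,\qquad y>\frac1{2+2x},\qquad z<z_* .
\label{coneb}
\end{equation}
These hold near the centre, where $-1/7\le\tau<0$ and $1/2<y<5/7$. We check each boundary.

(i) At $\tau=0$, $D\tau=4\varepsilon E<0$. At $\tau=-1/3$, use $gy\ge2|\varepsilon|(2E-x)$ to find
\begin{equation}
D\tau\ge\tfrac29\Sigma-\tfrac23|\varepsilon|(E+1+x)\ge\Sigma/27>0 .
\end{equation}

(ii) At $y=b$ we have $-2\varepsilon\alpha(1+\tau)-b\alpha\tau\ge2|\varepsilon|\alpha$, and so
\begin{equation}
Dy\ge2+b\left(3-2\Sigma-w+\tfrac13\alpha\Sigma\right)-gb^2 .
\end{equation}
The right side is concave in $b$ and equals $2$ at $b=0$. At $b=1/3$, the bounds $w\le\alpha$ and $E\le3-\beta$ show that it is at least $[(\Sigma-4)^2+3+\beta(5-\Sigma)]/9>0$.

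(iii) At $y=1/(2+2x)$ we have $Dy\ge2-y(3+w)-gy^2$. With Eq.~(\ref{static}) this gives
\begin{equation}
4(1+x)^2D\left(y-\frac1{2+2x}\right)\ge2x+4x^2+5\Pi+w(1+4\varepsilon x)>0 .
\end{equation}

(iv) At $z=z_*$, Eq.~(\ref{range2}) gives $z_*\le20/9$. Hence $H_0+F_0\ge[1-(1+z_*)/3]H_0\ge-2H_0/27$. In Eq.~(\ref{zbar}) the first square bracket is at least $1$ and the second lies in $(0,2]$. The right side is therefore positive.

\textit{Inhomogeneous solution.} We next claim that
\begin{equation}
-3E<X/U^2<24E,\qquad0<Y/U^2<30\eta .
\label{box}
\end{equation}
Again this holds near the centre by Eq.~(\ref{centre}). Note that $0\le y+2\varepsilon\le y$, and that $D(EU^2)=2(\Gamma-1)EU^2$.

(i) At $X=24EU^2$, use $s_3\le24E\Gamma$, $\tau s_2\ge0$ and $\alpha\tau\ge-1$. They give
\begin{equation}
D(24EU^2-X)\ge24E(\Gamma-1)U^2>0 .
\end{equation}

(ii) At $Y=30UV$, the bound $z\le z_*$ gives $Ey\le2$, so $w(y+2\varepsilon)X\le48w_tU^2$. Also $s_1+xys_2\le w_t(48+8\eta)$ and $gy\ge1/(1+x)\ge1-x$. Since $D(UV)=U^2[4w_t+\eta(\eta-1-w)]$ and $x\ge w/3$,
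\begin{align}
U^{-2}D(30UV-Y)&\ge w_t(24-8\eta)+30\eta(\eta+x-w)\nonumber\\
&\ge20w-\tfrac{80}3w\eta+30\eta^2\ge w\left(20-\tfrac{160}{27}w\right)>0 .
\end{align}

(iii) At $X=-3EU^2$, use $\tau\ge-1/3$ and $Y\le30\eta U^2$, and drop the non-negative $\chi^2$ term of $s_2$. This gives
\begin{align}
U^{-2}D(X+3EU^2)\ge{}&E(30\Gamma-3)-10g\chi-\tfrac83w_t\left[3+(4x+1)\chi\right]\nonumber\\
&-|\varepsilon|E\left[24x\Gamma+x(10x+4)\chi^2-18E+6\right].
\end{align}
With $\Gamma=2-x+x\chi$ the right side is concave in $\chi$, so we need only its values at $\chi=0$ and $\chi=12/5$. At $\chi=0$ it is at least $15E$. At $\chi=12/5$, divide by $E$ and use $24/E\ge24/(1+2x)\ge18-12x$ and $18E-6\ge12+14.4x$. We obtain the lower bound
\begin{equation}
3+30x+\frac wE\left[9.6-25.6x+|\varepsilon|x(14.4+25.6x)\right]-|\varepsilon|\left(56.64x+91.2x^2-12\right),
\end{equation}
in which the decimals are exact. This is affine in each of $w/E\in[0,1]$ and $|\varepsilon|\in[0,1/6]$. Its four corner values are
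\begin{equation}
3+30x,\qquad12.6+4.4x,\qquad5+20.56x-15.2x^2,\qquad14.6-2.64x-\tfrac{164}{15}x^2 ,
\end{equation}
and each exceeds $1$ for $0\le x\le1$.

(iv) For the boundary $Y=0$, note that $S(z)\le24(1+x)+8\eta+8\chi^2+24z$. Hence $\varepsilon xS\ge-8-5\eta-4xz$. Since $X\ge-3EU^2$, Eq.~(\ref{split}) gives
\begin{equation}
w(y+2\varepsilon)X+U^2(s_1+xys_2)\ge\frac{wU^2}{1+z}\left[N_{-3}(z)-8-5\eta-4xz\right].
\label{last}
\end{equation}
At $z=0$ the bracket is at least $16$. At $z=z_*$, Eqs.~(\ref{Nstar}) and (\ref{Tc}) and $2(1+x)/E\ge4/3$ show that it is at least
\begin{equation}
3\eta-8+\tfrac43\left(\tfrac{15}2-2\eta\right)=2+\tfrac13\eta>0 .
\end{equation}
Thus $DY>0$ at $Y=0$.

This proves Eq.~(\ref{box}) for $r<R$. The left side of Eq.~(\ref{last}) is positive throughout, so $Y(R)>0$, and Eq.~(\ref{match}) completes the proof. $\square$

\subsection{Low mass limit}

\textbf{Proposition 3.} \textit{For the EoS (\ref{eos}) under (C), fix $\lambda<2\pi$ with $\lambda\ne8\pi/5$. As the central density $\rho_c$ tends to $\rho_s$,}
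\begin{equation}
\bar q\,\frac MR\to\frac{25\pi}{8\pi-5\lambda}.
\label{low}
\end{equation}

\textit{Proof.} Equation~(\ref{static}) gives $R^2=O(p_c)$. Hence $x,\beta\to0$, $E\to1$, $\alpha\to3$ and $\varepsilon\to\varepsilon_c$, uniformly in $r$. The equations for $\chi$, $y$, $\tau$, $X/U^2$ and $Y/xU^2$ tend uniformly to an autonomous system. Its fixed point is Eq.~(\ref{centre}) with $\alpha=3$, and it attracts exponentially in $\ln r$ because the other two exponents are smaller than $2$. The surface values therefore tend to this fixed point, where
\begin{equation}
\tfrac12+y=\frac{2-5\varepsilon_c}{2(1-\varepsilon_c)},\qquad\frac{Y}{xU^2}=\frac{18}{1-\varepsilon_c},\qquad\chi=\frac{12}5 .
\end{equation}
In the same limit $v_e+zh_e\simeq x(\frac12+y)/R^3$ and $U=V/\eta\simeq5J/(2MR)$. Equation~(\ref{match}) gives $Q-J^2/M\simeq R^3U^2/(2-5\varepsilon_c)$, which is Eq.~(\ref{low}). $\square$

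\medskip
For $\lambda=0$ this is the known homogeneous value $25/8$~\cite{Kyutoku}. For $8\pi/5<\lambda<2\pi$, light stars have $\bar q<0$, so the restriction on $\lambda$ in Theorem 2 cannot simply be removed. The corresponding pole lies at $4\pi/5$, in our sign convention, when $k^\mu$ is held radial~\cite{GKK,YY}. That choice leaves a tangential traction on the deformed surface, which (C) removes.

At a fixed small mass, $R$ is independent of $\lambda$ to leading order. Equation~(\ref{low}) then shows that raising $\lambda$ within $[-2,2]$ moves $\bar q$ \emph{away} from unity. The approach to Kerr reported in Ref.~\cite{JNS} for maximum mass stars is thus not a general effect of anisotropy.

\subsection{Range of validity}

Theorem 1 covers every isotropic Chaplygin star, for all $A$, $B$ and $\rho_c$. Theorem 2 covers all $A^2\le1/2$, all $B$, and an interval of $\lambda$ that contains the range $[-2,2]$ of Ref.~\cite{JNS}.

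The hypothesis on $x$ involves only the static star. Circular light rays lie at $x=1$, so case (b) includes every such star without a light ring. At the surface, the two conditions read $M/R\le7/19\simeq0.368$ in case (a) and $M/R\le1/3$ in case (b). The maximum mass models quoted in Ref.~\cite{JNS} satisfy them there, with $M/R$ up to $0.363$ for $\lambda=2$ and $0.287$ for $\lambda=-2$. We have not checked the interior profiles of those models.

A sufficient condition can be read from the EoS alone. Since $m/r^3$ and $p$ do not increase outwards, $x(s)\ge x(r)s^2/[Er^2-(E-1)s^2]$ for $s\le r$, with $E=E(r)$. Integration gives $\nu(r)-\nu(0)\ge x\ln E/[2(E-1)]\ge\frac14\ln(1+2x)$. By Eq.~(\ref{static}), everywhere in the star,
\begin{equation}
\ln(1+2x)\le\frac4{1-\max(\lambda,0)/2\pi}\int_0^{p_c}\frac{dp}{\rho+p}.
\end{equation}

\section{Summary and Conclusions}
\label{sec:sum}

We have studied the Kerr factor of slowly rotating stars analytically. For isotropic matter obeying (E1), $\bar q$ exceeds unity by a universal amount at every compactness. This proves the quadrupole case of the conjecture of Refs.~\cite{BW,FK} at leading order in $\Omega$. No such star has a Kerr exterior at second order in the rotation, whether it is made of dark energy, nuclear matter or quark matter.

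For Bowers-Liang stars we obtained quadrupole equations compatible with a free surface of non-zero density. Within them, causal Chaplygin stars with $|\lambda_{BL}|\le2\pi/3$ also have $\bar q>1$ under the stated bounds on $r\,d\nu/dr$. The exact low mass limit shows that this fails for sufficiently strong anisotropy.

Several questions remain open. The constant $1/1296$ is not optimised; the homogeneous star~\cite{BF} shows that the best one is at most about $0.02$. Theorem 2 and Proposition 3 rely on the alignment (C), and other responses of the anisotropic stress may give different quadrupole moments. Our argument does not address rapid rotation or the higher multipoles.

\begin{thebibliography}{99}
\bibitem{Chapline} G. Chapline, arXiv:astro-ph/0503200.
\bibitem{PRL} G. Panotopoulos, \'A. Rinc\'on and I. Lopes, Phys. Dark Univ. \textbf{34}, 100885 (2021).
\bibitem{Pretel} J. M. Z. Pretel, Eur. Phys. J. C \textbf{83}, 26 (2023).
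\bibitem{DasPretel} K. P. Das and J. M. Z. Pretel, arXiv:2603.22783.
\bibitem{BL} R. L. Bowers and E. P. T. Liang, Astrophys. J. \textbf{188}, 657 (1974).
\bibitem{Hartle} J. B. Hartle, Astrophys. J. \textbf{150}, 1005 (1967).
\bibitem{HT} J. B. Hartle and K. S. Thorne, Astrophys. J. \textbf{153}, 807 (1968).
\bibitem{YY} K. Yagi and N. Yunes, arXiv:1601.02171.
\bibitem{PS} M. L. Pattersons and A. Sulaksono, Eur. Phys. J. C \textbf{81}, 698 (2021).
\bibitem{BP} P. Beltracchi and C. Posada, arXiv:2403.08250.
\bibitem{Becerra} L. M. Becerra, E. A. Becerra-Vergara and F. D. Lora-Clavijo, arXiv:2410.06316.
\bibitem{GKK} K. Glampedakis, S. J. Kapadia and D. Kennefick, Phys. Rev. D \textbf{89}, 024007 (2014).
\bibitem{JNS} O. P. Jyothilakshmi, L. J. Naik and V. Sreekanth, arXiv:2407.17753.
\bibitem{BW} J. M. Bardeen and R. V. Wagoner, Astrophys. J. \textbf{167}, 359 (1971).
\bibitem{FK} R. Filter and A. Kleinw\"achter, arXiv:0902.1859.
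\bibitem{BF} M. Bradley and G. Fodor, arXiv:0812.1283.
\bibitem{Urbanec} M. Urbanec, J. C. Miller and Z. Stuchl\'ik, arXiv:1301.5925.
\bibitem{MMR} J. Mart\'in, A. Molina and E. Ruiz, arXiv:0709.1119.
\bibitem{Kyutoku} K. Kyutoku, Phys. Rev. D \textbf{112}, 024059 (2025); arXiv:2608.16376.
\bibitem{Buchdahl} H. A. Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\end{thebibliography}

\end{document}
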